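\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Ib}{\overline{I}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{On the Capacity Region of Multi-Cell MIMO Uplinks with Correlated Fading in the Large System Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity region of a MIMO uplink with non-cooperating base stations is determined up to a term which vanishes per antenna. The numbers of cells and of users are arbitrary, and each user is heard by its own base station and by at most one other. This covers every two-cell uplink, as well as many-to-one, cyclic and soft-handoff networks. The fading is Rayleigh, independent over time and known at the receivers only. Each link has its own transmit correlation matrix, and these matrices need not commute.

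It is shown that Gaussian rate splitting, with one common and one private layer per user and with time sharing, is optimal up to $\mathcal{O}(n^{1-c})$, where $n$ is the number of antennas and $c>0$ is an absolute constant. The proof extends the large system approximation of the average mutual information from Gaussian inputs to arbitrary codebooks, uniformly in the block length. The approximation is then maximized over all codebooks by means of an extremal inequality for chains of vector Gaussian channels.
\end{abstract}

\begin{IEEEkeywords}
Capacity region, interfering multiple access channels, large random matrices, correlated MIMO channels, extremal inequalities
\end{IEEEkeywords}

\section{Introduction}

When a single base station serves several users, the capacity region is known and Gaussian inputs achieve it. When two base stations decode separately and each hears the users of the other, the capacity region is unknown, even with one user per cell. The difficulty is that a codebook must be informative at one receiver and easy to remove at another. The standard compromise is the rate splitting of Han and Kobayashi \cite{HK,CMGE}, which is not optimal for all channels \cite{NXY}.

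\medskip
For general channel gains, the available results are approximate. For two users and a fixed channel, rate splitting is within a constant gap of capacity \cite{ETW,TT,KV}. Constant gaps are also known for single-antenna many-to-one and cyclic networks \cite{BPT,ZY}. When the transmitters ignore the fading, Zhu and Guo \cite{ZG} found the degrees of freedom of the two-user isotropic MIMO channel. Sebastian, Karakus and Diggavi \cite{SKD} obtained a gap of $1.83$ bits for the two-user single-antenna Rayleigh channel, and extended their analysis to an interfering multiple access channel. The MIMO gaps in this literature grow at least linearly with the number of antennas. At a fixed signal-to-noise ratio (SNR), they are thus no smaller in order than the capacity.

\medskip
In this paper, we obtain a gap which is sublinear in the number of antennas, for any number of users and cells and for correlated fading. We follow the strategy that Dupuy and Loubaton \cite{DL} used for a single link. They replace the average mutual information by a large system approximation \cite{MS}, defined through canonical equations and justified by Gaussian integration by parts and the Poincar\'e--Nash inequality (see also \cite{HKLNP}). Maximizing the approximation over the input covariance then gives the capacity up to a small error. In a network, the variable to be optimized is the whole codebook. We therefore need an approximation valid for arbitrary inputs of arbitrary length, and a way to maximize it over such inputs.

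\medskip
For inputs with independent entries and one channel use, the approximation is the replica formula of Tanaka \cite{Tan}. It was proved as an upper bound in \cite{KM} and in full in \cite{RP,BMDK}. A replica calculation for correlated multiple access channels is given in \cite{Wu}. We borrow from \cite{KM,BMDK} the interpolation and the relation between input and output estimation errors, from \cite{Mon} the use of Poisson numbers of observations, from \cite{Mou} the Hamilton--Jacobi viewpoint, and from \cite{PW} the continuity of information under optimal transport. What we add is a version for dependent inputs whose error is uniform in the block length.

For the maximization, submodularity reduces the exponentially many decoding constraints at a base station to a chain. We then prove that Gaussian inputs are extremal for a chain of channels competing with one arbitrary channel. This inequality builds on the concavity behind Costa's entropy power inequality \cite{Cos}, in its estimation form \cite{BPPS}, and on channel enhancement \cite{WSS}. For a chain with one element, it is of the type proved by Liu and Viswanath \cite{LV}.

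\medskip
Section \ref{sec:model} gives the model and the main theorem. Section \ref{sec:approx} establishes the approximation, and Section \ref{sec:max} maximizes it. The longer estimates and the coding scheme are in the appendices.

\section{Problem statement}\label{sec:model}

\subsection{General notations}
Logarithms are natural. We write $|M|$, $\|M\|$ and $M^H$ for the determinant, spectral norm and conjugate transpose of $M$, and $\preceq$ for the semidefinite order. Two sequences of matrices are compared term by term. A standard Gaussian vector or matrix has independent $\mathcal{CN}(0,1)$ entries. Relative entropy is denoted by $\mathrm{KL}$.

\subsection{Channel model}
There are $B$ receivers and $K$ users. User $k$ has $d_k$ antennas and a message for its home receiver $h(k)$. It is also heard by one foreign receiver $f(k)\ne h(k)$. Let
\[
\mathcal H_j=\{k:h(k)=j\},\qquad \mathcal F_j=\{k:f(k)=j\},\qquad \mathcal N_j=\mathcal H_j\cup\mathcal F_j .
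\]
Receiver $j$ has $r_j$ antennas and observes
\begin{equation}\label{eq:model}
y_j(t)=\sum_{k\in\mathcal N_j}H_{jk}(t)x_k(t)+z_j(t),\qquad H_{jk}(t)=C_j^{1/2}W_{jk}(t)T_{jk}^{1/2}.
\end{equation}
All the $W_{jk}(t)$ and $z_j(t)$ are independent and standard Gaussian. The deterministic correlation matrices satisfy
\[
0\preceq C_j\preceq I,\qquad C_j\neq0,\qquad 0\preceq T_{jk}\preceq G\,I .
\]
A user who disturbs nobody has $T_{f(k)k}=0$. Each receiver knows its own channel matrices, while the users know only their law. A codeword of length $N$ satisfies $\sum_t\|x_k(t)\|^2\le N$. The integer $n\ge2$ bounds $\sum_kd_k$ and every $r_j$.

For $B=2$, model \eqref{eq:model} puts no restriction on the topology. For larger $B$ it includes the many-to-one and cyclic networks of \cite{BPT,ZY} and the soft-handoff topology of \cite{SZS}, with any number of users per cell.

\subsection{Capacity region and rate splitting}
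The capacity region $\mathcal C$ is the closure of the set of rate vectors $R=(R_k)$ achievable with vanishing average error probability as $N\to\infty$, the numbers of antennas being fixed.

A \emph{design} is a random family of matrices $(P_k,Q_k)_{k\le K}$, taking finitely many values, such that $0\preceq Q_k\preceq P_k$ and $\E\,\Tr P_k\le1$. The randomness represents time sharing. User $k$ sends a common layer of covariance $P_k-Q_k$ and rate $\rho_k$, and a private layer of covariance $Q_k$ and rate $R_k-\rho_k$.

A \emph{state} of receiver $j$ is an element $s$ of the lattice
\[
\mathcal S_j=\{0,1,2\}^{\mathcal H_j}\times\{1,2\}^{\mathcal F_j}.
\]
The coordinate $s_k$ is the number of layers of user $k$ that the receiver does not know. The smallest state is denoted by $s^0$. We set $U_k(s)=0$, $Q_k$ or $P_k$ according to whether $s_k=0$, $1$ or $2$, and
\[
\varrho_j(s)=\sum_{k\in\mathcal H_j:\,s_k=2}R_k+\sum_{k\in\mathcal H_j:\,s_k=1}(R_k-\rho_k)+\sum_{k\in\mathcal F_j:\,s_k=2}\rho_k .
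\]
For deterministic matrices $U=(U_k)$ with $U_k\succeq0$, the average mutual information of Gaussian inputs is
\[
I_j(U)=\E\log\Big|I+\sum_{k\in\mathcal N_j}H_{jk}U_kH_{jk}^H\Big| .
\]
We denote by $\mathcal R$ the set of $R\in\mathbb R^K$ for which there are a design and $\rho\in\mathbb R^K$ such that
\begin{equation}\label{eq:region}
\varrho_j(s)\le\E\big[I_j(U(s))-I_j(U(s^0))\big]\qquad\text{for all } j\text{ and } s\in\mathcal S_j .
\end{equation}
No sign condition is imposed on $R$ or $\rho$.

\subsection{The large system approximation and the main result}
For $\phi>0$, let
\begin{align}
\omega_j(\phi)&=\max_{u\ge0}\big[\log|I+uC_j|-\phi u\big],\label{eq:omega}\\
L_j(U,\phi)&=\sum_{k\in\mathcal N_j}\log|I+\phi T_{jk}U_k|+\omega_j(\phi),\qquad \Ib_j(U)=\min_{\phi>0}L_j(U,\phi).\notag
\end{align}
This is the approximation of \cite{MS,HKLNP,DL} for a Kronecker channel, written as a minimum. Let $\overline{\mathcal R}$ be defined as $\mathcal R$, with $\Ib_j$ in place of $I_j$. We write $\mathbf 1$ for the all-one vector and $R^+$ for the positive part of $R$.

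\begin{theorem}\label{th:main}
There are an absolute constant $c>0$ and a constant $A_1$ depending only on $(B,K,G)$ such that, with $\delta=A_1n^{1-c}$:
\begin{enumerate}
\item[(i)] if $R\in\mathcal R$, then $R^+\in\mathcal C$;
\item[(ii)] if $R\in\mathcal C$, then $R-\delta\mathbf 1\in\overline{\mathcal R}$;
\item[(iii)] if $R\in\overline{\mathcal R}$, then $R-\delta\mathbf 1\in\mathcal R$.
\end{enumerate}
\end{theorem}

Thus $\overline{\mathcal R}$, whose definition involves no random matrix, describes the capacity region up to $\mathcal O(n^{1-c})$ per user, and Gaussian rate splitting achieves it up to the same order. Part (i) is the classical coding argument, given in Appendix \ref{app:ach}. The substance of the theorem is the converse (ii).

We will use the following observation twice.

\begin{remark}\label{rem:shift}
Suppose that $(R,\rho)$ violates each inequality of \eqref{eq:region} by at most $\varepsilon$. Then $(R-2\varepsilon\mathbf 1,\rho-\varepsilon\mathbf 1)$ satisfies all of them. Indeed, the inequality for $s^0$ reads $0\le0$, and every other left-hand side decreases by at least $\varepsilon$. The same holds with $\Ib_j$.
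\end{remark}

\section{Deriving the large system approximation}\label{sec:approx}

We fix a receiver and drop the index $j$.

\subsection{The canonical equations}

\begin{lemma}\label{lem:can}
On $(0,\Tr C]$, the function $L(U,\cdot)$ decreases up to a unique minimizer $\phi(U)$ and increases after it. This minimizer solves
\begin{equation}\label{eq:can}
\phi=\Tr C(I+uC)^{-1},\qquad u=\sum_k\Tr T_kU_k(I+\phi T_kU_k)^{-1}.
\end{equation}
It is continuous and nonincreasing in $U$, and $\Ib(U)=L(U,\phi(U))$. Moreover, for $U\succeq U^0$ and $\gamma>0$,
\begin{equation}\label{eq:clip}
L\big(U,\min(\phi(U),\gamma)\big)-L(U^0,\gamma)\le\Ib(U)-\Ib(U^0).
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $\phi\ge\Tr C$ we have $\omega(\phi)=0$, so $L(U,\cdot)$ is nondecreasing there. For $\phi\le\Tr C$, the maximizer $u(\phi)$ in \eqref{eq:omega} solves the first equation of \eqref{eq:can}, and $\omega'=-u$. Hence
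\begin{equation}\label{eq:dL}
\phi\,\partial_\phi L=\sum_k\Tr\big[I-(I+\phi T_k^{1/2}U_kT_k^{1/2})^{-1}\big]-\Tr\big[I-(I+u(\phi)C)^{-1}\big].
\end{equation}
The sum over $k$ vanishes at $\phi=0$ and is nondecreasing in $\phi$ and in $U$. The last trace decreases strictly from the rank of $C$ to $0$. This gives the assertions on $\phi(U)$.

If $\phi(U)\le\gamma$, then \eqref{eq:clip} follows from $L(U^0,\gamma)\ge\Ib(U^0)$. Otherwise, note that $L(U,\cdot)-L(U^0,\cdot)$ is nondecreasing by \eqref{eq:dL}. Its value at $\gamma$ is at most its value at $\phi(U)$, which is at most $\Ib(U)-\Ib(U^0)$.
\end{IEEEproof}

\subsection{The approximation for arbitrary inputs}
Let $X=(x_t)_{t\le N}$ be any random sequence in $\mathbb C^d$ with finite average power $\bar p=\frac1N\sum_t\E\|x_t\|^2$. Let $0\preceq C\preceq I$ be a nonzero $r\times r$ matrix, with $r,d\le n$. We compare
\[
\cI(X)=I\big(X;(W_t,\,C^{1/2}W_tx_t+z_t)_{t\le N}\big)
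\]
with the mutual information of channels without fading,
\[
i_X(S)=I\big(X;(S_t^{1/2}x_t+\xi_t)_{t\le N}\big),\qquad S_t\succeq0 .
\]
Here $W_t,z_t,\xi_t$ are standard Gaussian, mutually independent and independent of $X$. A scalar $S_t$ stands for a multiple of the identity. If $\Gamma$ is a discrete random variable, $i_{X|\Gamma}$ denotes the function associated with the conditional law of $X$.

Let $M_t(S)$ be the covariance of the error $x_t-\hat x_t$, where $\hat x_t$ is the conditional mean of $x_t$ given all the outputs. Two independent observations with parameters $S$ and $\Delta$ are equivalent to one with parameter $S+\Delta$. The I-MMSE relation \cite{GSV,PV} states that, for $\Delta\succeq0$,
\begin{equation}\label{eq:immse}
\frac{d}{d\sigma}\,i_X(S+\sigma\Delta)=\sum_t\Tr\Delta_tM_t(S+\sigma\Delta).
\end{equation}
It remains true in the presence of side information.

\begin{theorem}\label{th:dec}
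There are absolute constants $A_0$ and $c\in(0,1/4)$ such that:
\begin{enumerate}
\item[(a)] for every $\phi\in(0,\infty)^N$,
\[
\cI(X)\le i_X(\phi)+\sum_t\omega(\phi_t)+N\bar p\sqrt n\,;
\]
\item[(b)] there is a random vector $\Gamma\in\{1,\dots,n\}^N$, jointly distributed with $X$, such that
\[
\cI(X)\ge\E\Big[i_{X|\Gamma}(\Gamma)+\sum_t\omega(\Gamma_t)\Big]-A_0N(1+\bar p)n^{1-c}.
\]
\end{enumerate}
\end{theorem}

The vector $\Gamma$ plays the role of the solution of the canonical equations. It is random because a codebook may be a mixture of codebooks with different behaviours. Its entropy is at most $N\log n$, which is negligible compared with $Nn$.

\begin{IEEEproof}
Part (b) is proved for one channel use in Appendix \ref{app:one}, and for all $N$ in Appendix \ref{app:many}. We prove (a) here. By unitary invariance, we may take $C=\mathrm{diag}(\nu_1,\dots,\nu_r)$. An antenna of gain $\nu$ at time $t$ reveals $(w,\sqrt\nu\,wx_t+z)$, where $w$ is a fresh standard Gaussian row vector.

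For $\theta\in[0,1]$, consider the following observation. For each $t$ and $a$, it contains an independent Poisson$(\theta)$ number of antennas of gain $\nu_a$. It also contains $\sqrt{(1-\theta)\phi_t}\,x_t+\xi_t$ for each $t$. Let $F(\theta)$ be its mutual information with $X$, and $m_t$ the mean square error of $x_t$.

If $\Sigma$ is the posterior covariance of $x_t$, one more antenna of gain $\nu$ brings an information of at most $\E\log(1+\nu w\Sigma w^H)\le\log(1+\nu m_t)$. Differentiating the Poisson weights and using \eqref{eq:immse}, we get
\[
F'(\theta)\le\sum_t\big[\log|I+m_tC|-\phi_tm_t\big]\le\sum_t\omega(\phi_t).
\]
Also $F(0)=i_X(\phi)$.

It remains to compare $F(1)$ with $\cI(X)$. At time $t$, sort the true gains and the Poisson gains in decreasing order, completing with zeros. Let $n(v)$ and $n'(v)$ count those larger than $v$. Then $n'(v)$ is Poisson with mean $n(v)\le n$. Raising the Poisson gains until they dominate the true ones requires a total increase of $\int_0^1(n(v)-n'(v))^+dv$, whose mean is at most $\sqrt n$. Raising a gain by $\varepsilon$ adds at most $\varepsilon\,\E\|x_t\|^2$ to the information. Hence $\cI(X)\le F(1)+N\bar p\sqrt n$.
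\end{IEEEproof}

\subsection{The approximation $\Ib(U)$}
For Gaussian inputs, much smaller errors are known under stronger assumptions \cite{HKLNP,DL}. Since the powers in a design are unbounded, we need the following form.

\begin{corollary}\label{cor:gauss}
We have $|I(U)-\Ib(U)|\le A_0'\big(1+\sum_k\Tr T_kU_k\big)n^{1-c}$, where $A_0'$ is an absolute constant.
\end{corollary}

\begin{IEEEproof}
Take $N=1$ and $x\sim\mathcal{CN}(0,\Sigma)$, where $\Sigma$ is block diagonal with blocks $T_k^{1/2}U_kT_k^{1/2}$. Then $\cI(x)=I(U)$ and $i_x(\phi)=\log|I+\phi\Sigma|$. Theorem \ref{th:dec}(a) gives the upper bound on $I(U)$.

For the lower bound, take $\Gamma$ from (b), fix a value $\phi$, and let $\ell=-\log\mathbb P(\Gamma=\phi)$. The conditional law of $v=\sqrt\phi\,x+\xi$ has relative entropy at most $\ell$ with respect to $\mathcal{CN}(0,I+\phi\Sigma)$. With $\chi=v^H(I+\phi\Sigma)^{-1}v$, computing its differential entropy gives
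\[
i_{x|\Gamma=\phi}(\phi)\ge i_x(\phi)-\ell+\E[\chi-d\mid\Gamma=\phi].
\]
Unconditionally, $\log\E e^{-\theta(\chi-d)}\le d\theta^2/2$ for $\theta>0$. By Jensen's inequality, the last term is therefore at least $-\sqrt{2d\ell}$. The mean of $\ell$ is at most $\log n$, and the result follows.
\end{IEEEproof}

In any design, $\E\sum_k\Tr T_{jk}U_k(s)\le KG$. Corollary \ref{cor:gauss} and Remark \ref{rem:shift} thus prove Theorem \ref{th:main}(iii).

The next statement uses the amplification device by which concavity is transferred to $\Ib$ in \cite{DL}.

\begin{proposition}\label{prop:sub}
For fixed $0\preceq Q_k\preceq P_k$, the function $s\mapsto\Ib(U(s))$ is submodular on $\mathcal S_j$.
\end{proposition}

\begin{IEEEproof}
For positive semidefinite $Y$ and $Z$,
\begin{equation}\label{eq:dimin}
\log|I+Y+Z|-\log|I+Y|\quad\text{is nonincreasing in }Y .
\end{equation}
Hence $s\mapsto I(U(s))$ is submodular. Replace $C$, $T_k$, $U_k$ by $I_m\otimes C$, $I_m\otimes T_k$, $m^{-1}I_m\otimes U_k$, and let $I^{(m)}$ be the resulting mutual information. The approximation becomes $m\Ib(U)$, and $\Tr T_kU_k$ is unchanged. By Corollary \ref{cor:gauss}, $I^{(m)}/m\to\Ib$. A pointwise limit of submodular functions is submodular.
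\end{IEEEproof}

\section{Maximization over the codebooks}\label{sec:max}

\subsection{An extremal inequality for chains}
For $Y,S\succeq0$, let $\V_Y(S)=S(I+YS)^{-1}$. This equals $(S^{-1}+Y)^{-1}$ when $S$ is invertible. The map $\V_Y$ is matrix concave. It is a bijection from the semidefinite cone onto the convex set
\[
\mathcal D_Y=\{V\succeq0:\ Y^{1/2}VY^{1/2}\prec I\},
\]
with inverse $V\mapsto V(I-YV)^{-1}$. Both maps preserve the order. Moreover,
\begin{equation}\label{eq:detV}
\log|I+SY|=-\log|I-Y\V_Y(S)|,
\end{equation}
and the gradient of this quantity with respect to $Y$ is $\V_Y(S)$.

Fix an input $X$ with finite power and a sequence $Q_t\succeq0$. Define
\[
D(S)=i_X(S)-\sum_t\log|I+S_tQ_t| .
\]
We abbreviate $\V_{Q_t}(S_t)$ by $V_t(S)$, and set
\[
Z_t(b)=(I+Q_tb_t)\big[M_t(b)-\V_{b_t}(Q_t)\big](I+b_tQ_t).
\]
The following lemma says that, in the coordinates $V$, the function $D$ is concave along semidefinite directions.

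\begin{lemma}\label{lem:tan}
If $S\succeq b\succeq0$ or $0\preceq S\preceq b$, then
\begin{equation}\label{eq:tan}
D(S)-D(b)\le\sum_t\Tr\big[(V_t(S)-V_t(b))Z_t(b)\big].
\end{equation}
\end{lemma}

\begin{IEEEproof}
Add an observation with parameter $Y\succeq0$ to one with parameter $\beta$. Estimate $x_t$ linearly from the new output at time $t$, conditionally on the old outputs. By concavity of $\V_{Y_t}$,
\begin{equation}\label{eq:lin}
M_t(\beta+Y)\preceq\V_{Y_t}(M_t(\beta)).
\end{equation}
Let $\Delta=S-b$, $M=M_t(b)$ and $\sigma\in[0,1]$. If $\Delta\succeq0$, then \eqref{eq:lin} gives
\[
M_t(b+\sigma\Delta)\preceq M(I+\sigma\Delta_tM)^{-1}.
\]
If $\Delta\preceq0$, apply \eqref{eq:lin} with $\beta=b+\sigma\Delta$ and $Y=-\sigma\Delta$, and invert $\V_{Y_t}$. This gives the opposite inequality. In both cases, integrating \eqref{eq:immse} yields
\[
i_X(S)-i_X(b)\le\sum_t\log|I+\Delta_tM_t(b)| .
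\]

We now drop the index $t$. Since $\Delta$ is semidefinite, $M\mapsto\log|I+\Delta M|$ is concave on the set where $I+\Delta M$ has positive eigenvalues. We bound it by its tangent at $\mu=\V_b(Q)$, which lies in this set. We have
\[
I+\mu\Delta=(I+Qb)^{-1}(I+QS),\qquad V(S)-V(b)=(I+bQ)^{-1}\Delta(I+QS)^{-1}.
\]
Hence the value at $\mu$ is $\log|I+SQ|-\log|I+bQ|$, and the gradient at $\mu$ is
\[
\Delta(I+\mu\Delta)^{-1}=(I+bQ)(V(S)-V(b))(I+Qb).
\]
This gives \eqref{eq:tan}.
\end{IEEEproof}

\begin{proposition}\label{prop:ext}
Assume that $\E\,x_tx_t^H\preceq P_t$ and $0\preceq Q_t\preceq P_t$. Let $b\succeq0$. Consider sequences
\[
c_1\succeq\dots\succeq c_m\succeq0\quad\text{and}\quad 0\preceq a_l\preceq b
\]
with positive weights $w_i$ and $v_l$; either family may be empty. Let
\[
\Theta_t=\sum_iw_i\big(V_t(c_i)-V_t(b)\big)+\sum_lv_l\big(V_t(a_l)-V_t(b)\big).
\]
Suppose that $\Tr\Theta_t(Q'-Q_t)\le0$ for every $t$ and every $0\preceq Q'\preceq P_t$. Then
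\begin{equation}\label{eq:ext}
\sum_iw_i\big(D(c_i)-D(b)\big)+\sum_lv_l\big(D(a_l)-D(b)\big)\le0 .
\end{equation}
\end{proposition}

The hypothesis on $\Theta_t$ is the first-order optimality condition of the Gaussian problem. The proposition says that a Gaussian input satisfying it is optimal among all inputs.

\begin{IEEEproof}
The vector $x_t$ lies in the range of $P_t$. The function $D$ and the directional derivative $\Tr\Theta_t(Q'-Q_t)$ depend on the SNR matrices only through their compressions to this range. Compression preserves the order, so we may assume $P_t\succ0$. The matrix identities below hold for each $t$.

\subsubsection{Multipliers}
Split $P^{1/2}\Theta P^{1/2}$ into its positive and negative parts, and conjugate them by $P^{-1/2}$. This gives $\Theta=\Lambda_1-\Lambda_0$ with $\Lambda_0,\Lambda_1\succeq0$, and the maximum of $\Tr\Theta Q'$ is $\Tr\Lambda_1P$. As $Q$ attains this maximum,
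\[
\Lambda_1(P-Q)=0,\qquad\Lambda_0Q=0 .
\]
By \eqref{eq:lin}, $M(b)\preceq\V_b(P)$. Therefore
\[
Z(b)\preceq(I+Qb)[\V_b(P)-\V_b(Q)](I+bQ)=(P-Q)(I+bP)^{-1}(I+bQ),
\]
and so
\begin{equation}\label{eq:L1}
\Tr\Lambda_1Z(b)\le0 .
\end{equation}
Also $\Tr\Lambda_0Z(b)=\Tr\Lambda_0M(b)\ge0$. If the chain is empty, \eqref{eq:ext} follows from these two inequalities and Lemma \ref{lem:tan}. Assume from now on that $w=\sum_iw_i>0$.

\subsubsection{Collapsing the chain}
Define $\bar c$ by $V(\bar c)=w^{-1}\sum_iw_iV(c_i)$, which is possible because $\mathcal D_Q$ is convex. We claim that
\begin{equation}\label{eq:bary}
\sum_iw_iD(c_i)\le wD(\bar c).
\end{equation}
This is trivial for $m=1$. For $m>1$, let $c'$ be the corresponding barycenter of $c_1,\dots,c_{m-1}$. Then $c'\succeq\bar c\succeq c_m$. Apply Lemma \ref{lem:tan} at the base point $\bar c$ to $c'$ and to $c_m$, with weights $w-w_m$ and $w_m$. The linear terms cancel, so
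\[
(w-w_m)D(c')+w_mD(c_m)\le wD(\bar c).
\]
The claim follows by induction.

\subsubsection{Enhancement}
Since $\Lambda_0Q=0$, the matrix $V(\bar c)+\Lambda_0/w$ belongs to $\mathcal D_Q$. It thus equals $V(\hat c)$ for some $\hat c\succeq\bar c$. By \eqref{eq:detV}, $|I+\hat cQ|=|I+\bar cQ|$. As $i_X$ is nondecreasing, $D(\bar c)\le D(\hat c)$. Moreover,
\[
w\big(V(\hat c)-V(b)\big)+\sum_lv_l\big(V(a_l)-V(b)\big)=\Lambda_1 .
\]
Since $V(a_l)\preceq V(b)$, this forces $\hat c\succeq b$. Lemma \ref{lem:tan} at the base point $b$ now applies to $\hat c$ and to every $a_l$. Together with \eqref{eq:bary}, it bounds the left-hand side of \eqref{eq:ext} by $\sum_t\Tr\Lambda_{1,t}Z_t(b)$, which is nonpositive by \eqref{eq:L1}.
\end{IEEEproof}

\begin{remark}
The chain hypothesis cannot be dropped. Take $d=1$, $N=2$, $b=(1,1)$, $c_1=(g,0)$, $c_2=(0,g)$ and $w_1=w_2=1/2$, with $g>2$. Independent Gaussian symbols give $\sum_iw_i\,i_X(c_i)-i_X(b)\le\log\frac{g^2}{4(g-1)}$. Repeating one Gaussian symbol of large power gives nearly $\log\frac g2$, which is larger.
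\end{remark}

\subsection{Proof of the converse}
We prove Theorem \ref{th:main}(ii). Let $R$ be achievable; limits of such vectors are then covered by Remark \ref{rem:shift}. The constants in $\mathcal O(\cdot)$ depend only on $(B,K,G)$.

\subsubsection{Reduction to one linear combination}
For a design and $\rho\in\mathbb R^K$, let
\[
\alpha_{j,s}=\E\big[\Ib_j(U(s))-\Ib_j(U(s^0))\big]-\varrho_j(s).
\]
By time sharing, the set of all such vectors $\alpha$ is convex. We will find $\delta_0=\mathcal O(n^{1-c})$, $\delta_0>0$, such that every probability vector $\lambda=(\lambda_{j,s})$ satisfies
\begin{equation}\label{eq:goal}
\sup_\alpha\sum_{j,s}\lambda_{j,s}\alpha_{j,s}\ge-\delta_0 .
\end{equation}
By the separation theorem, some $\alpha$ then has all its entries larger than $-2\delta_0$, and Remark \ref{rem:shift} concludes.

The supremum in \eqref{eq:goal} is infinite unless the coefficient of every $\rho_k$ vanishes. We may thus assume that
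\begin{equation}\label{eq:bal}
\sum_{s:\,s_k=1}\lambda_{h(k),s}=\sum_{s:\,s_k=2}\lambda_{f(k),s}\qquad\text{for every }k .
\end{equation}
In this case $\sum\lambda_{j,s}\varrho_j(s)=\sum\lambda_{j,s}R_j(s)$, where $R_j(s)$ is the sum of the $R_k$ over $k\in\mathcal H_j$ with $s_k\ge1$.

\subsubsection{Reduction to chains}
For each $j$, there is exactly one measure on $\mathcal S_j$ which is supported by a chain and has the same total mass and one-dimensional marginals as $\lambda_{j,\cdot}$, namely the quantile coupling. It minimizes the integral of every submodular function among measures with these marginals. To see this, choose a minimizer with the largest integral of $(\sum_ks_k)^2$. If it charged two incomparable states $s,s'$, moving mass to $s\wedge s'$ and $s\vee s'$ would contradict this choice.

By Proposition \ref{prop:sub}, passing to the quantile couplings can only decrease $\sum\lambda_{j,s}\alpha_{j,s}$. It also preserves \eqref{eq:bal}. We may therefore assume that each $\lambda_{j,\cdot}$ is supported by a chain.

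\subsubsection{Applying the approximation}
Take a sequence of codes achieving $R$. Let $X_k$ be the codeword of user $k$; these codewords are independent. For $\mathcal A\subset\mathcal N_j$, let $\cI_j(\mathcal A)$ be the quantity $\cI$ of Theorem \ref{th:dec}, with $C=C_j$, for the stacked input $(T_{jk}^{1/2}x_k(t))_{k\in\mathcal A}$. This input has power at most $KG$.

Give receiver $j$ the codewords of its home users with $s_k=0$. Fano's inequality and the chain rule yield
\begin{equation}\label{eq:fano}
NR_j(s)\le\cI_j(\{k:s_k\ge1\})-\cI_j(\mathcal F_j)+o(N).
\end{equation}

Let $\Gamma_j$ be the vector given by Theorem \ref{th:dec}(b) for $\cI_j(\mathcal F_j)$; if $\mathcal F_j$ is empty, take $\Gamma_{j,t}=n$. We draw these vectors independently given the codewords. Then $\Gamma=(\Gamma_j)_j$ has entropy $H(\Gamma)\le BN\log n$. Write
\[
i_k=i_{X_k|\Gamma},\qquad P_{k,t}=\E[x_k(t)x_k(t)^H\mid\Gamma],
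\]
and let $\phi T$ denote the sequence $(\phi_tT)_t$.

Revealing $\Gamma$ reduces a mutual information by at most $H(\Gamma)$. The information carried by parallel channels is at most the sum of the individual informations. Theorem \ref{th:dec}(a), applied conditionally on $\Gamma$, thus gives
\begin{equation}\label{eq:up}
\cI_j(\mathcal A)\le\E\Big[\sum_{k\in\mathcal A}i_k(\phi T_{jk})+\sum_t\omega_j(\phi_t)\Big]+N\mathcal O(n^{1-c})
\end{equation}
for any positive sequence $\phi$ depending on $\Gamma$.

In Theorem \ref{th:dec}(b), conditioning on $\Gamma$ rather than on $\Gamma_j$ can only decrease the information term, since the noise is independent of $(X,\Gamma)$. Given $\Gamma$, the sum of the individual informations exceeds the joint information by the total correlation of the outputs. By data processing, this excess is at most
\[
\sum_{k\in\mathcal F_j}H(X_k|\Gamma)-H(X_{\mathcal F_j}|\Gamma)\le I(X_{\mathcal F_j};\Gamma)\le H(\Gamma),
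\]
where we used the independence of the codewords. Hence
\begin{equation}\label{eq:low}
\cI_j(\mathcal F_j)\ge\E\Big[\sum_{k\in\mathcal F_j}i_k(\Gamma_jT_{jk})+\sum_t\omega_j(\Gamma_{j,t})\Big]-N\mathcal O(n^{1-c}).
\end{equation}

\subsubsection{Choice of the private covariances}
Fix the value of $\Gamma$. For each $t$, let $Q_t=(Q_{k,t})_k$ maximize, over the compact set $\{0\preceq Q_k\preceq P_{k,t}\}$, the function
\[
\Psi_t(Q)=\sum_{j,s}\lambda_{j,s}\Big[\min_{0<\phi\le\min(\Gamma_{j,t},\Tr C_j)}L_j(U(s),\phi)-L_j(U(s^0),\Gamma_{j,t})\Big].
\]
Here $U(s)$ is built from $(P_{k,t},Q_k)$. We write $U_t(s)$ for its value at $Q_t$. By Lemma \ref{lem:can}, the inner minimum is attained only at
\[
\phi_{j,s,t}=\min\big(\phi_j(U_t(s)),\Gamma_{j,t}\big),
\]
and this number is nonincreasing in $s$.

Fix a user $k$, and let $h=h(k)$ and $f=f(k)$. Apply Proposition \ref{prop:ext} to the conditional law of $X_k$, with the following data:
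\begin{itemize}
\item $b=\Gamma_fT_{fk}$;
\item the $c_i$ are the sequences $\phi_{h,s}T_{hk}$ with $s_k=1$ and $\lambda_{h,s}>0$, with weights $\lambda_{h,s}$;
\item the $a_l$ are the sequences $\phi_{f,s}T_{fk}$ with $s_k=1$ and $\lambda_{f,s}>0$, with weights $\lambda_{f,s}$.
\end{itemize}
The $c_i$ form a chain because $\lambda_{h,\cdot}$ is supported by one. Clearly $a_l\preceq b$. By \eqref{eq:bal},
\begin{equation}\label{eq:weights}
\sum_iw_i+\sum_lv_l=\sum_s\lambda_{f,s}.
\end{equation}
The inner minimizers in $\Psi_t$ are unique and continuous in $Q$, so $\Psi_t$ may be differentiated with these minimizers held fixed. By \eqref{eq:weights}, its gradient with respect to $Q_k$ is exactly $\Theta_t$. The optimality of $Q_t$ gives the last hypothesis of Proposition \ref{prop:ext}, so \eqref{eq:ext} holds for user $k$.

\subsubsection{Conclusion of the proof}
Use $\phi=\phi_{j,s}$ in \eqref{eq:up}. Combining \eqref{eq:fano}, \eqref{eq:up} and \eqref{eq:low}, we obtain
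\[
N\sum_{j,s}\lambda_{j,s}R_j(s)\le\E\,\Xi+N\mathcal O(n^{1-c})+o(N),
\]
where
\[
\Xi=\sum_{j,s}\lambda_{j,s}\Big[\sum_{k:\,s_k\ge1}i_k(\phi_{j,s}T_{jk})-\sum_{k\in\mathcal F_j}i_k(\Gamma_jT_{jk})+\sum_t\big(\omega_j(\phi_{j,s,t})-\omega_j(\Gamma_{j,t})\big)\Big].
\]
Consider the difference $\Xi-\sum_t\Psi_t(Q_t)$. The terms in $\omega_j$ cancel. The positive terms of $\Xi$ with $s_k=2$ contribute a nonpositive amount, because $i_k(S)\le\sum_t\log|I+S_tP_{k,t}|$. By \eqref{eq:weights}, the remaining terms of user $k$ add up to the left-hand side of \eqref{eq:ext}. Hence $\Xi\le\sum_t\Psi_t(Q_t)$, and \eqref{eq:clip} gives
\[
\Xi\le\sum_t\sum_{j,s}\lambda_{j,s}\big[\Ib_j(U_t(s))-\Ib_j(U_t(s^0))\big].
\]
With $t$ uniform on $\{1,\dots,N\}$ and $\Gamma$ random, the family $(P_{k,t},Q_{k,t})_k$ is a design. Dividing by $N$ and letting $N\to\infty$ proves \eqref{eq:goal}. \hfill$\blacksquare$

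\section{Conclusion}
We have shown that two Gaussian layers per user achieve the capacity region of \eqref{eq:model} up to $\mathcal O(n^{1-c})$, whatever the numbers of users and cells and whatever the transmit correlations. The exponent $c$ is small, and we have not tried to optimize it. The proof does not cover a user heard by two foreign receivers, since Proposition \ref{prop:ext} allows a single sequence $b$. Nor does it cover line-of-sight components, fading with memory, or receive correlations which depend on the user.

\appendices

\section{The lower bound for one channel use}\label{app:one}

In this appendix and the next, $p\ge1$ and $C=\mathrm{diag}(\nu_1,\dots,\nu_r)$. The letter $A$ denotes quantities bounded by an absolute constant times an absolute power of $p$. For a probability measure $\pi$ on the ball $\{\|x\|^2\le p\}$, let $\cI(\pi)$ be the value of $\cI$ for $N=1$, and let
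\[
J_\pi(x,\phi)=\mathrm{KL}\Big(\mathcal{CN}(\sqrt\phi\,x,I)\,\Big\|\int\mathcal{CN}(\sqrt\phi\,x',I)\,\pi(dx')\Big).
\]

\begin{proposition}\label{prop:one}
We have
\[
\int\min_{\phi\in\{1,\dots,n\}}\big[J_\pi(x,\phi)+\omega(\phi)\big]\pi(dx)\le\cI(\pi)+An^{39/40}.
\]
\end{proposition}

For $g\in[0,1]$ and $\psi\ge0$, consider the observation
\[
O=\big(W,\ \sqrt g\,C^{1/2}Wx+z,\ \sqrt{n\psi}\,x+\xi\big).
\]
Its information density, divided by $n$, is
\[
\iota_\pi(g,\psi)=-\frac1n\log\int e^{\|z\|^2-\|\sqrt gC^{1/2}W(x-x')+z\|^2+\|\xi\|^2-\|\sqrt{n\psi}(x-x')+\xi\|^2}\pi(dx').
\]
Let $F_\pi=\E\iota_\pi$. Let $\hat x$ be the posterior mean and $m(g,\psi)=\E\|x-\hat x\|^2=\partial_\psi F_\pi\le p$. Finally, let
\[
\varepsilon(\pi)=\sup_{g\le1,\ \psi\le3}\E|\iota_\pi-F_\pi|,\qquad\tau=n^{-1/8},\qquad\kappa=n^{-1/40}.
\]
We first derive an approximate canonical equation, then integrate it, and finally reduce to priors for which $\varepsilon(\pi)$ is small.

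\begin{lemma}\label{lem:ibp}
Let $0<g\le1$, $\psi\le2$ and $\eta=m(g,\psi)-m(g,\psi+\tau)$. Then, with $m=m(g,\psi)$,
\[
\Big|\partial_gF_\pi-\frac1n\sum_a\frac{\nu_am}{1+g\nu_am}\Big|\le A\Big(\frac{\varepsilon(\pi)}\tau+\frac1{\sqrt{n\tau}}+\sqrt\eta\Big)^{1/2}.
\]
\end{lemma}

\begin{IEEEproof}
Let $x'$ be a fresh sample from the posterior, and $q=(x'-x)^H(x'-\hat x)$. We first show that $q$ is close to $m$.

Add to $O$ the process $\sigma\sqrt n\,x+\mathsf B_\sigma$ for $0\le\sigma\le\tau$, where $\mathsf B$ is a standard complex Brownian motion. At time $\sigma$, this is equivalent to replacing $\psi$ by $\psi+\sigma$. Let $\hat x_\sigma$ be the posterior mean at that time. It\^o's formula gives the pointwise form of the I-MMSE relation \cite{VW}:
\[
\iota_\pi(g,\psi+\tau)-\iota_\pi(g,\psi)=\int_0^\tau\|x-\hat x_\sigma\|^2d\sigma+\frac2{\sqrt n}\mathrm{Re}\int_0^\tau(x-\hat x_\sigma)^Hd\mathsf B_\sigma .
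\]
The last term has variance at most $2p\tau/n$. Moreover, $\E\|\hat x_\sigma-\hat x\|^2=m-m(g,\psi+\sigma)\le\eta$. Subtracting expectations and dividing by $\tau$, we get
\[
\E\big|\|x-\hat x\|^2-m\big|\le\frac{2\varepsilon(\pi)}\tau+\sqrt{\frac{2p}{n\tau}}+4\sqrt{p\eta}+\eta .
\]
Let $\Sigma\preceq pI$ be the posterior covariance given $O$. Linear estimation gives $m(g,\psi+\tau)\le\E\Tr\Sigma(I+n\tau\Sigma)^{-1}$. As $n\tau\ge1$, it follows that $\E\Tr\Sigma^2\le2p\eta$. Now
\[
q=\|x'-\hat x\|^2-(x-\hat x)^H(x'-\hat x).
\]
The first term has the law of $\|x-\hat x\|^2\le4p$, and the second has second moment $\E\Tr\Sigma^2$. Therefore $\Delta=(\E|q-m|^2)^{1/2}$ is bounded by the right-hand side of the lemma.

Consider next a row $w$ of $W$, of index $a$, with $\beta=g\nu_a>0$. Let $z'=z_a+\sqrt\beta\,w(x-x')$ and $\hat z=\E[z_a|O]$. Given $O$, the variables $z_a$ and $z'$ are independent and have the same law. Set
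\[
e=\E|z_a-\hat z|^2=\beta\,\E|w(x-\hat x)|^2 .
\]
Then
\[
\E[\bar z_az']=1-e,\qquad e=\E[\bar z_a(z_a-\hat z)]=-\sqrt\beta\,\E[\bar z_a\,w(x-\hat x)].
\]
We apply the integration by parts formula $\E[w_if]=\E[\partial f/\partial\bar w_i]$, with $x$ and the noises fixed. The derivative $\partial\hat x_i/\partial\bar w_i$ is the average over $x'$ of $\sqrt\beta\,z'\,\overline{(x_i'-x_i)}\,(x_i'-\hat x_i)$. Hence
\[
e=\beta\,\E[\bar z_az'q].
\]
Since $\E|z_az'|^2\le2$, we obtain $|e-\beta m(1-e)|\le\sqrt2\,\beta\Delta$. Consequently,
\[
\Big|\E|w(x-\hat x)|^2-\frac m{1+\beta m}\Big|\le\sqrt2\,\Delta .
\]
By the I-MMSE relation, $n\partial_gF_\pi$ is the sum over the rows of $\nu_a\E|w(x-\hat x)|^2$. The lemma follows.
\end{IEEEproof}

\begin{lemma}\label{lem:hj}
There is $\phi\in\{1,\dots,n\}$ such that
\[
nF_\pi(0,\phi/n)+\omega(\phi)\le\cI(\pi)+An\Big(\kappa+\sqrt{\varepsilon(\pi)/\tau}\Big).
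\]
\end{lemma}

\begin{IEEEproof}
For $\psi>0$, let
\[
\Omega(g,\psi)=\max_{u\ge0}\Big[\frac1n\log\frac{|I+uC|}{|I+guC|}+\kappa\log(1+u)-\psi u\Big].
\]
The bracket has second derivative in $u$ at most $-\kappa/(1+u)^2$. The maximizer $u(g,\psi)$ is thus unique, and
\[
\partial_\psi\Omega=-u,\qquad\partial_g\Omega=-\frac1n\sum_a\frac{\nu_au}{1+g\nu_au}.
\]
Furthermore, $\Omega\to\infty$ as $\psi\to0$, and $\Omega=0$ for $\psi\ge2$. Therefore
\[
\Phi(g)=\min_{\psi>0}\big[F_\pi(g,\psi)+\Omega(g,\psi)\big]
\]
is attained at some $\psi\le2$. At this point, $u(g,\psi)=m(g,\psi)=:m\le p$, which forces $\psi\ge\kappa/(1+p)$. In particular, $\Phi$ is Lipschitz.

The bound on the second derivative gives $u(g,\psi+\sigma)\ge m-\sigma(1+p)^2/\kappa$ for $\sigma\ge0$. Since $m(g,\cdot)$ is nonincreasing and $\psi$ is a minimizer,
\[
\tau m+\tau m(g,\psi+\tau)\ge\int_0^{2\tau}m(g,\psi+\sigma)d\sigma\ge\int_0^{2\tau}u(g,\psi+\sigma)d\sigma\ge2\tau m-\frac{2\tau^2(1+p)^2}\kappa .
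\]
Thus $\eta\le A\tau/\kappa=An^{-1/10}$ at the minimizer.

Wherever $\Phi$ is differentiable, $\Phi'$ equals $\partial_gF_\pi+\partial_g\Omega$ at the minimizer. Since $u=m$ there, Lemma \ref{lem:ibp} gives
\[
|\Phi'|\le A\big(\kappa+\sqrt{\varepsilon(\pi)/\tau}\big).
\]
At one end, $\Omega(1,\kappa)=0$, so $\Phi(1)\le F_\pi(1,\kappa)\le\cI(\pi)/n+p\kappa$. At the other end,
\[
n\Phi(0)\ge\min_{0<\phi\le n}\big[nF_\pi(0,\phi/n)+\omega(\phi)\big],
\]
because $\omega$ vanishes on $[n,\infty)$. Rounding $\phi$ up to an integer costs at most $p$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:one}]
Let $g\le1$ and $\psi\le3$. Direct differentiation shows that the gradient of $n\iota_\pi$ with respect to $(W,z,\xi)$ has norm at most $A(\|W\|+\|z\|+\sqrt n)$. We have $\E\|W\|^2\le An$. The Poincar\'e--Nash inequality, $\mathrm{var}f\le\E\|\nabla f\|^2$, gives $\mathrm{var}(\iota_\pi|x)\le A/n$. Direct differentiation also shows that $\E[\iota_\pi|x]$ is $A$-Lipschitz in $(\sqrt g,\sqrt\psi)$. It vanishes at the origin.

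Let $\theta=n^{-1/4}$. Record the values of $\E[\iota_\pi|x]$, to precision $\theta$, on a grid of mesh $\theta$ in $(\sqrt g,\sqrt\psi)$. This partitions the ball into classes. The logarithm of their number is at most $A\theta^{-2}\log(A/\theta)\le An\theta$.

For a class $E$, let $\pi_E$ be the conditional law and $\ell_E=-\log\pi(E)$. The mean of $\ell_E$ is at most $An\theta$. For $x\in E$,
\[
n(\iota_\pi-\iota_{\pi_E})=\log\pi(E|O)+\ell_E .
\]
Given $x\in E$, the mean of this quantity is a relative entropy, so it lies in $[0,\ell_E]$. As $\log\pi(E|O)\le0$, its absolute value has mean at most $2\ell_E$. On $E$, the function $\E[\iota_\pi|x]$ is constant up to $A\theta$, for each $(g,\psi)$. Hence
\[
\varepsilon(\pi_E)\le A(\theta+\ell_E/n),\qquad \int J_\pi(x,\phi)\,\pi_E(dx)\le nF_{\pi_E}(0,\phi/n)+\ell_E .
\]
Apply Lemma \ref{lem:hj} to each $\pi_E$ and average over the classes. We have $\sum_E\pi(E)\cI(\pi_E)\le\cI(\pi)$. By Jensen's inequality, the error is at most $An(\kappa+\sqrt{\theta/\tau}+\theta)\le An^{39/40}$.
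\end{IEEEproof}

\section{Uniformity in the block length -- Proof of Theorem \ref{th:dec}(b)}\label{app:many}

We replace the fading observations one at a time. The SNR chosen at each step depends on the other observations, so the noises do not remain exactly Gaussian and independent. Two standard facts control this effect.

First, let $\jmath$ be the information density computed from the true prior and from any channel. For the actual output, the mutual information is at least $\E\jmath$, because $e^{\jmath}$ times the prior is a probability kernel. Second, by Talagrand's inequality \cite{Tal}, a vector $\zeta$ whose law has relative entropy $\varepsilon$ with respect to the standard Gaussian law can be coupled with a standard Gaussian $\zeta'$ so that $\E\|\zeta-\zeta'\|^2\le2\varepsilon$.

\subsection{Bounded inputs}
Assume that $\|x_t\|^2\le p$. Let $\zeta_t=(W_t,z_t)$ and $o_t=(W_t,C^{1/2}W_tx_t+z_t)$. For $t=1,\dots,N$ in turn, define:
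\begin{itemize}
\item $O_t=(v_1,\dots,v_{t-1},o_{t+1},\dots,o_N)$, and the law $\pi_t$ of $x_t$ given $O_t$;
\item the smallest minimizer $\Gamma_t$ of $J_{\pi_t}(x_t,\phi)+\omega(\phi)$ over $\phi\in\{1,\dots,n\}$;
\item $v_t=(\Gamma_t,\sqrt{\Gamma_t}\,x_t+\xi_t)$.
\end{itemize}
The noise $\xi_t$ is independent of $(X,O_t,\Gamma_t)$. Bounding the mutual information by the relative entropy to a reference output law, we get $I(X;v_t|O_t)\le\log n+\E J_{\pi_t}(x_t,\Gamma_t)$. By Proposition \ref{prop:one},
\begin{equation}\label{eq:b1}
I(X;v_t|O_t)+\E\,\omega(\Gamma_t)\le\E\,\cI(\pi_t)+An^{39/40}.
\end{equation}

Let $\varepsilon_t=I(\zeta_t;X,O_t)$. The variable $O_t$ is a function of $(X,\Gamma,\xi,\zeta_{>t})$, and $\zeta_t$ is independent of $(X,\xi,\zeta_{>t})$. By the chain rule,
\[
\sum_t\varepsilon_t\le\sum_tI(\zeta_t;\Gamma\mid X,\xi,\zeta_{>t})\le H(\Gamma)\le N\log n .
\]
The first fact gives $I(X;o_t|O_t)\ge\E[n\iota_{\pi_t}(1,0)]$, where $\iota_{\pi_t}$ is evaluated at $(x_t,\zeta_t)$. Given $(X,O_t)$, couple $\zeta_t$ with a standard Gaussian $\zeta'$. The same expectation evaluated at $\zeta'$ equals $\E\,\cI(\pi_t)$. On the segment joining $\zeta_t$ to $\zeta'$, the gradient of $n\iota_{\pi_t}(1,0)$ is at most $A(\|W'\|+\|z'\|+\|\zeta_t-\zeta'\|)$. The Cauchy--Schwarz inequality yields
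\begin{equation}\label{eq:b2}
I(X;o_t|O_t)\ge\E\,\cI(\pi_t)-A\big(\sqrt{n\varepsilon_t}+\varepsilon_t\big).
\end{equation}
The differences $I(X;o_t|O_t)-I(X;v_t|O_t)$ telescope to $\cI(X)-I(X;v_1,\dots,v_N)$. Summing \eqref{eq:b1} and \eqref{eq:b2}, we obtain
\[
I(X;v_1,\dots,v_N)+\E\sum_t\omega(\Gamma_t)\le\cI(X)+ANn^{39/40}.
\]

The first term is at least $I(X;(\sqrt{\Gamma_t}x_t+\xi_t)_t\mid\Gamma)$. It remains to replace $\xi$ by a noise independent of $(X,\Gamma)$. We have $I(\xi;X,\Gamma)=I(\xi;\Gamma|X)\le N\log n$. The information density of the Gaussian channel with SNR $\Gamma$ is $4\sqrt{pnN}$-Lipschitz in the noise. The same two facts therefore give
\[
I(X;v_1,\dots,v_N)\ge\E\,i_{X|\Gamma}(\Gamma)-AN\sqrt{n\log n}.
\]
This proves (b) for bounded inputs, with the error $ANn^{39/40}$.

\subsection{General inputs}
Let $E_t$ be the indicator of $\{\|x_t\|^2>p\}$, and $\tilde x_t=(1-E_t)x_t$. The output for $\tilde X$ can be simulated from the output for $X$ and from $E=(E_t)$. Hence $\cI(\tilde X)\le\cI(X)+N\log2$.

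Take the vector $\Gamma$ associated with $\tilde X$, conditionally independent of $X$ given $\tilde X$. The output of the Gaussian channel for $X$ can be simulated from its output for $\tilde X$, from $E$, and from independent observations of the vectors $\sqrt{\Gamma_t}E_tx_t$. Let $\sigma_t=\E[\|x_t\|^2\mid E,\Gamma]$. Since $d\le n$ and $\Gamma_t\le n$, the observation at time $t$ carries at most $nE_t\log(1+\sigma_t)$, given $(E,\Gamma)$. When $E_t=1$ we have $\sigma_t\ge p$, so that $\log(1+\sigma_t)\le\sqrt{\sigma_t}\le\sigma_t/\sqrt p$. Therefore
\[
\E\,i_{X|\Gamma}(\Gamma)\le\E\,i_{\tilde X|\Gamma}(\Gamma)+N\log2+Nn\bar p/\sqrt p .
\]
Choose $p=n^{c'}$, where the absolute constant $c'>0$ is small enough that $A=\mathcal O(n^{1/80})$. Part (b) follows with $c=\min(1/80,c'/2)$. \hfill$\blacksquare$

\section{Achievability -- Proof of Theorem \ref{th:main}(i)}\label{app:ach}

Suppose that \eqref{eq:region} holds. We first reduce to $0\le\rho_k\le R_k$, as is done for two users in \cite{CMGE}. The users are treated one at a time, and each step preserves \eqref{eq:region}.
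\begin{itemize}
\item If $R_k<0$, set $P_k=Q_k=0$ and $R_k=\rho_k=0$. At $h(k)$, every constraint becomes a former constraint with $s_k=0$. At $f(k)$, every constraint follows from a former one with $s_k=1$, by \eqref{eq:dimin}.
\item If $0\le R_k<\rho_k$, set $Q_k=0$ and $\rho_k=R_k$. At $h(k)$, the constraints with $s_k=1$ become those with $s_k=0$, and the others are unchanged. At $f(k)$, the left-hand sides do not increase, and the right-hand sides do not decrease, by \eqref{eq:dimin}.
\item If $\rho_k<0\le R_k$, set $P_k=Q_k$ and $\rho_k=0$. At both receivers, every constraint with $s_k\ge1$ follows from the former one with $s_k=1$.
\end{itemize}
The resulting rate vector is $R^+$.

We now use superposition coding with coded time sharing \cite[Ch.~4--6]{EGK}. User $k$ draws $e^{N\rho_k}$ Gaussian cloud centers with covariance $P_k-Q_k$. Around each of them, it draws $e^{N(R_k-\rho_k)}$ satellites with conditional covariance $Q_k$. Receiver $j$ looks for the unique jointly typical tuple made of both indices of its home users and of the cloud indices of its foreign users.

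A wrong tuple defines a state $s\ne s^0$. We set $s_k=2$ if the cloud index of user $k$ is wrong, $s_k=0$ if $k$ is a home user whose two indices are right, and $s_k=1$ otherwise. There are at most $e^{N\varrho_j(s)}$ wrong tuples in state $s$. The conditional mutual information between the wrong codewords and the output, given the right ones and the time-sharing variable, is the right-hand side of \eqref{eq:region}.

Multiply all rates by $1-\varepsilon$. A state which contains a wrong tuple has $\varrho_j(s)>0$, so its inequality becomes strict. By the packing lemma, with the usual discretization for Gaussian channels with a power constraint \cite[Ch.~3]{EGK}, the error probability tends to zero. Hence $R^+\in\mathcal C$. \hfill$\blacksquare$

\end{document}
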